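\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Mink}{M}
\DeclareMathOperator{\Orb}{O}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\logCH}{logCH}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pj}{\mathbb P}

\title{Intersection Rings of Toroidal Embeddings\\ and Tropical Cycles with Coefficients}
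\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theorem of Fulton and Sturmfels on the Chow cohomology of toric varieties to all toroidal modifications, singular or not, of a smooth variety with simple normal crossings boundary and connected strata. The weights on the cones take values in the Chow groups of the strata, and tropicalization identifies the integral Chow cohomology with the group of balanced weights. Although a cone complex admits no translations, the cup product is given by a displacement rule, which now involves signs. Consequently, the logarithmic Chow ring of every strict toroidal embedding is a ring of tropical cycles. As applications we obtain a tropical description of the ring of conditions and a Halphen formula for every spherical homogeneous space, and a tropical product formula for toric contact cycles in all genera.
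\end{abstract}

\section{Introduction}

Tropical intersection theory owes its usefulness to a theorem of Fulton and Sturmfels \cite{FS97}. A Chow cohomology class on a complete toric variety is the same thing as a balanced weight on its fan, and two classes are multiplied by moving one weight in a generic direction and counting where it meets the other. In the limit over all fans, this identifies the ring of conditions of the torus \cite{DP85} with the ring of tropical fan cycles of Allermann and Rau \cite{AR10}.

Gross \cite{Gro18} carried a large part of this picture over to toroidal embeddings $X_0\subseteq X$. He used the units on $X_0$ to impose a balancing condition on the cone complex, attached balanced weights to cycles and cocycles, and showed that they are compatible with push-forwards, boundary divisors, and rational equivalence. Two features of the toric theory are missing from this extension. Tropicalization is in general far from injective, and there is no product of two arbitrary tropical cycles. The aim of this paper is to restore both of them, without any assumption on the units or on the geometry of the strata.

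The first problem is solved by enlarging the coefficients. Let $X$ be smooth with boundary divisors $D_1,\dots,D_r$ whose intersections $D_I$ are connected. A cocycle on a toroidal modification of $X$ assigns to every cone $\sigma$ a cycle class $c(\sigma)$ on the stratum of $X$ below $\sigma$. We show that the collections arising in this way are characterized by a balancing condition and determine the cocycle (Theorem \ref{thm:iso}). Weights of this kind have been used by Carocci, Monin, and Nabijou \cite{CMN24}, who extended both parts of the theorem of Fulton and Sturmfels to toric variety bundles. It is also known that the Chow rings of the strata govern the logarithmic Chow ring \cite{Bar18,HPS19}, that is the limit of the Chow rings of all modifications. Pandharipande, Ranganathan, Schmitt, and Spelier \cite{PRSS24} make this precise with piecewise polynomials, and deduce that the logarithmic tautological rings of the moduli spaces of curves are determined by the ordinary ones. Our description is dual to theirs. It holds integrally and on every single modification, including the singular ones.

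The second problem is the more serious one. The displacement rules of \cite{FS97,CMN24} come from a torus action, and a toroidal embedding has none. We show that there is a displacement rule nevertheless (Theorem \ref{thm:product}). For a generic vector $v$ with positive entries, one looks for points $x$ and $y$ in the relative interiors of cones $\sigma$ and $\tau$ such that each coordinate satisfies one of
\[
y_i=x_i+v_i,\qquad y_i=v_i,\qquad y_i<v_i .
\]
Equations of the first kind are those of Fulton and Sturmfels, and each equation of the second kind contributes a sign. The classes $c(\sigma)$ and $d(\tau)$ are then multiplied in the stratum $D_I$, where $I$ is the set of coordinates with an equation. The proof starts from the functions $\min(x_i,y_i)$, which Allermann and Rau use in their max-version to cut out the diagonal, and whose algebraic counterpart is the logarithmic diagonal of Kato and Saito \cite{KS08}. What is new is a deformation of these functions that keeps their supports and makes all Chern classes cancel. For curves on surfaces the rule returns the corner multiplicities of Shaw \cite{Sha13}.

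The scope of these results has clear limits. They reduce intersection theory on infinitely many modifications to polyhedral geometry and finitely many Chow rings, but they do not compute those Chow rings, and they say nothing about which tropical cycles come from effective ones. The applications are obtained by combining them with known comparison theorems.

The paper is organized as follows. In Section \ref{sec:complexes} we collect the facts on toroidal modifications that we need. In Section \ref{sec:weights} we introduce Minkowski weights and tropical cycles with coefficients and construct their stable intersection. In Section \ref{sec:trop} we prove that tropicalization is bijective and turns cup products into stable intersections, and we compare it with the tropicalization of Gross. In Section \ref{sec:applications} we apply this to spherical homogeneous spaces and to moduli spaces of curves.

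\section{Cone Complexes and Toroidal Modifications}
\label{sec:complexes}

We work over an algebraically closed field of characteristic $0$ and use the intersection theory of \cite{Ful98}. In particular, $A^*$ denotes operational Chow cohomology. Push-forwards along closed immersions are omitted from the notation.

\subsection{Subdivisions}

Let $X$ be a smooth variety of dimension $n$, and let $X\setminus X_0$ be a simple normal crossings divisor with components $D_1,\dots,D_r$. We assume that every intersection $D_I=\bigcap_{i\in I}D_i$ is connected or empty. Every strict toroidal embedding has a toroidal modification of this form, obtained by resolving its cone complex and subdividing barycentrically \cite{KKMS73}.

The cone complex $\Sigma$ of $X$ is then the fan in $\R^r$ with cones $\R_{\geq0}^I$ for $D_I\neq\emptyset$. We write $x_1,\dots,x_r$ for the coordinates. An element $m\in\Z^r$ is regarded as the linear function $\sum m_ix_i$, and we put $L_m=\mathcal O_X(\sum m_iD_i)$.

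B%
y a \emph{subdivisio%
n} we always mean a rational fan $\Delta$ that refines $\Sigma$ and has the same support. For $\sigma\in\Delta$ let $I(\sigma)$ be the set of indices $i$ for which $x_i$ does not vanish identically on $\sigma$, and put
\[
D_\sigma=D_{I(\sigma)},\qquad N^\sigma=\Z^r\cap\Span\sigma .
\]
We write $\sigma\succ\tau$ if $\tau$ is a face of codimension one of $\sigma$. In this case $u_{\sigma/\tau}$ is the generator of $N^\sigma/N^\tau$ that points into $\sigma$. If $\Delta'$ refines $\Delta$, the \emph{carrier} of a cone of $\Delta'$ is the smallest cone of $\Delta$ containing it.

An \emph{edge subdivision} of a smooth fan is the star subdivision at $a+b$, where $a$ and $b$ are the primitive generators of a $2$-dimensional cone. The following lemma goes back to \cite{DP85}.

\begin{lem}
\label{lem:cofinal}
Every subdivision $\Delta$ is refined by an iterated edge subdivision of $\Sigma$.
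\end{lem}

\begin{proof}
The cones of $\Delta$ are cut out by finitely many $m\in\Z^r$, so it suffices to achieve that one given $m$ does not change sign on any cone. To an edge $\langle a,b\rangle$ with $m(a)m(b)<0$ and $|m(a)|\geq|m(b)|$ attach the pair $(|m(a)|,|m(b)|)$. Subdivide an edge whose pair is lexicographically maximal. Every new edge on which $m$ changes sign has a smaller pair, so the process ends.
\end{proof}

\subsection{Toroidal Modifications}

A subdivision $\Delta$ defines a proper birational morphism $\pi\colon X^\Delta\to X$. It is the pullback of the toric morphism given by $\Delta$ along the smooth morphism $X\to[\mathbb A^r/\mathbb G_m^r]$ defined by the $D_i$. Each $\sigma\in\Delta$ gives a stratum $\Orb(\sigma)$ of codimension $\dim\sigma$, whose closure $\V(\sigma)$ is mapped onto $D_\sigma$. The following properties are inherited from toric varieties; see \cite[Chapter II]{KKMS73}.

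\begin{enumerate}[label=(T\arabic*)]
\item A continuous function $\psi$ that is integral linear on the cones of $\Delta$ defines a Cartier divisor $E_\psi$ on $X^\Delta$, and $E_{x_i}=\pi^*D_i$. If $\psi$ vanishes on $\tau$, then $E_\psi$ restricts to a divisor on $\V(\tau)$ with associated cycle $\sum_{\sigma\succ\tau}\psi(u_{\sigma/\tau})[\V(\sigma)]$.
\item If $\Delta'$ refines $\Delta$ and $\sigma'\in\Delta'$ has carrier $\sigma$, then $\Orb(\sigma')\to\Orb(\sigma)$ is a torsor under the torus with cocharacter lattice $N^\sigma/N^{\sigma'}$. The generic fiber of $\V(\sigma')\to\V(\sigma)$ is the toric variety given by the cones of $\Delta'$ that contain $\sigma'$ and lie in $\sigma$.
\item If $\Delta$ is smooth, then all $\V(\sigma)$ are smooth, and the edge subdivision at $\langle a,b\rangle$ is the blowup of $\V(\langle a,b\rangle)$.
\end{enumerate}

The \emph{logarithmic Chow ring} is $\logCH^*(X)=\varinjlim_\Delta A^*(X^\Delta)$. It does not change when $X$ is replaced by a toroidal modification. As far as this ring is concerned, our assumptions on $X$ are therefore no restriction.

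\section{Intersection Theory with Coefficients on Cone Complexes}
\label{sec:weights}

The constructions of this section involve only fans and the Chow groups of the smooth varieties $D_I$. The modifications $X^\Delta$ do not appear.

\subsection{Minkowski Weights and Tropical Cycles}

\begin{defn}
\label{def:weights}
A \emph{Minkowski weight} of codimension $p$ on a subdivision $\Delta$ is a collection of classes
\[
c(\sigma)\in A_{n-p-\dim\sigma}(D_\sigma),\qquad \sigma\in\Delta,
\]
that is \emph{balanced} at every $\tau\in\Delta$ in the following sense.
\begin{enumerate}[label=(B\arabic*)]
\item For every $m\in\Z^{I(\tau)}$ that vanishes on $\tau$ we have
\[
\sum_{\sigma\succ\tau}m(u_{\sigma/\tau})\,c(\sigma)=c_1(L_m)\cap c(\tau)\qquad\text{in }A_*(D_\tau).
\]
\item For every $i\notin I(\tau)$ we have
\[
\sum_{\sigma\succ\tau}x_i(u_{\sigma/\tau})\,c(\sigma)=D_i\cdot c(\tau)\qquad\text{in }A_*(D_\tau\cap D_i).
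\]
\end{enumerate}
The graded group of Minkowski weights is denoted by $\Mink^*(\Delta)$. For $\gamma\in\Delta$ we define $\Mink^*(\Delta,\gamma)$ in the same way, using only the cones that contain $\gamma$.
\end{defn}

The sum in (B2) makes sense because $D_\sigma\subseteq D_i$ whenever the coefficient of $c(\sigma)$ is nonzero.

\begin{example}
\label{ex:trivial}
For $\Delta=\Sigma$, condition (B1) is empty, and (B2) says that $c(\sigma)$ is the Gysin restriction of $c(\tau)$ whenever $\sigma\succ\tau$. Hence $c\mapsto c(\gamma)$ is an isomorphism from $\Mink^*(\Sigma,\gamma)$ to $A_*(D_\gamma)$.
\end{example}

\begin{constr}[Refinements]
\label{constr:refinement}
Let $\Delta'$ refine $\Delta$, let $\gamma'\in\Delta'$ have carrier $\gamma$, and let $c\in\Mink^*(\Delta,\gamma)$. For $\sigma'\supseteq\gamma'$ with carrier $\sigma$ we put $c'(\sigma')=c(\sigma)$ if $\dim\sigma'=\dim\sigma$, and $c'(\sigma')=0$ otherwise.

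Let us check that $c'$ is balanced at a cone $\tau'$ with carrier $\tau$. If $\dim\tau=\dim\tau'$, then every $\sigma\succ\tau$ contains exactly one cone $\sigma'\succ\tau'$, and $u_{\sigma'/\tau'}=u_{\sigma/\tau}$. The remaining cones $\sigma'\succ\tau'$ have weight $0$, so the conditions at $\tau'$ are those at $\tau$. If $\dim\tau=\dim\tau'+1$, then $c'(\tau')=0$, and only the two cones $\sigma'\succ\tau'$ inside $\tau$ contribute. They have equal weights and opposite normal vectors. In all other cases every term vanishes. Thus $c'\in\Mink^*(\Delta',\gamma')$, and we call it the \emph{refinement} of $c$. If $\dim\gamma'=\dim\gamma$, then $c'$ determines $c$.\hfill$\lozenge$
\end{constr}

\begin{defn}
The group of \emph{tropical cycles with coefficients} on $\Sigma$ is $Z^*(\Sigma)=\varinjlim_\Delta\Mink^*(\Delta)$.
\end{defn}

\subsection{Stable Intersections}

Fix a subdivision $\Delta$, and write $(x,y)$ for the points of $\R^r\times\R^r$. Two cones $\sigma,\tau\in\Delta$ and two disjoint sets $A,B\subseteq\{1,\dots,r\}$ define a linear map
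\begin{equation}
\label{eq:ell}
\ell\colon N^\sigma\oplus N^\tau\to\Z^{A\cup B},\qquad
\ell_i(x,y)=\begin{cases}y_i-x_i&\text{if }i\in A,\\ y_i&\text{if }i\in B.\end{cases}
\end{equation}
We call $v\in\Z_{>0}^r$ \emph{generic} if $(v_i)_{i\in A\cup B}$ lies outside the image of $\ell_\R$ whenever $\ell_\R$ is not surjective. This excludes finitely many proper linear subspaces.

\begin{constr}[Stable intersections]
\label{constr:product}
Let $v$ be generic and $\gamma\in\Delta$. A \emph{crossing} at $\gamma$ is a quadruple $\chi=(\sigma,\tau,A,B)$, where $\sigma,\tau\in\Delta$ contain $\gamma$, and $A$ and $B$ are disjoint subsets of $I(\sigma)\cap I(\tau)$, such that
\begin{enumerate}[label=\alph*)]
\item $I(\gamma)\subseteq A$ and $|A|+|B|=\dim\sigma+\dim\tau-\dim\gamma$;
\item there are $x\in\relint\sigma$ and $y\in\relint\tau$ with
\[
y_i=x_i+v_i\ \ (i\in A),\qquad y_i=v_i\ \ (i\in B),\qquad y_i<v_i\ \ (i\notin A\cup B).
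\]
\end{enumerate}
Since $v$ is generic, the image of the map \eqref{eq:ell} of a crossing has finite index, which we denote by $\mu(\chi)$. The \emph{stable intersection} of $c,d\in\Mink^*(\Delta)$ is given by
\begin{equation}
\label{eq:rule}
(c\cdot_v d)(\gamma)=\sum_{\chi=(\sigma,\tau,A,B)}(-1)^{|B|}\,\mu(\chi)\;c(\sigma)\cdot_{D_{A\cup B}}d(\tau)\ \in A_*(D_\gamma).
\end{equation}
The sum runs over the crossings at $\gamma$, and $\cdot_{D_{A\cup B}}$ is the intersection product on the smooth variety $D_{A\cup B}$. Note that this variety contains $D_\sigma$ and $D_\tau$, and is contained in $D_\gamma$.\hfill$\lozenge$
\end{constr}

It is not apparent that $c\cdot_vd$ is balanced or independent of $v$. Both will follow from Theorem \ref{thm:product}.

\begin{example}
\label{ex:rank two}
Suppose that $\dim\Sigma\leq2$, let $\gamma=0$, and choose $v_1\ll v_2\ll\dots\ll v_r$. The crossing $(0,0,\emptyset,\emptyset)$ contributes $c(0)\cdot_Xd(0)$. In every other crossing, $\sigma$ and $\tau$ are rays through the interior of the same quadrant $\R_{\geq0}^{\{i,j\}}$, $i<j$, and $A\cup B=\{i,j\}$. Let $a$ and $b$ be their primitive generators. The choice $B=\{j\}$ always gives a crossing, with $\mu=a_ib_j$. The choice $B=\emptyset$ gives one exactly if $a_ib_j>a_jb_i$, with $\mu=a_ib_j-a_jb_i$. There are no others. Therefore
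\[
(c\cdot_vd)(0)=c(0)\cdot_Xd(0)-\sum_{i<j}\sum_{a,b}\min(a_ib_j,a_jb_i)\;c(a)\cdot_{D_i\cap D_j}d(b).
\]
The minima are the corner multiplicities of \cite{Sha13}.
\end{example}

\section{Tropicalization}
\label{sec:trop}

We now relate these constructions to the varieties $X^\Delta$. We first attach a Minkowski weight to a cocycle, then show that this is a bijection, and finally prove the displacement rule.

\subsection{The Minkowski Weight of a Cocycle}

For $\gamma\in\Delta$, a class $\alpha\in A^p(\V(\gamma))$, and a cone $\sigma\supseteq\gamma$ we define
\[
\Trop(\alpha)(\sigma)=\pi_*\big(\alpha\cap[\V(\sigma)]\big)\in A_{n-p-\dim\sigma}(D_\sigma).
\]

\begin{prop}
\label{prop:balanced}
We have $\Trop(\alpha)\in\Mink^p(\Delta,\gamma)$. If $\Delta'$ refines $\Delta$ and $\gamma'\in\Delta'$ has carrier $\gamma$, then the pullback of $\alpha$ to $\V(\gamma')$ tropicalizes to the refinement of $\Trop(\alpha)$.
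\end{prop}

\begin{proof}
Operational classes commute with Chern classes and Gysin maps. For $i\notin I(\tau)$, the projection formula and (T1) therefore give
\[
D_i\cdot\pi_*\big(\alpha\cap[\V(\tau)]\big)=\pi_*\big(\alpha\cap(E_{x_i}\cdot[\V(\tau)])\big)=\sum_{\sigma\succ\tau}x_i(u_{\sigma/\tau})\,\pi_*\big(\alpha\cap[\V(\sigma)]\big)
\]
in $A_*(D_\tau\cap D_i)$. This is (B2), and (B1) follows in the same way from $\mathcal O(E_m)=\pi^*L_m$. By (T2), the push-forward of $[\V(\sigma')]$ is $[\V(\sigma)]$ if $\sigma'$ has the same dimension as its carrier $\sigma$, and $0$ otherwise. This proves the second assertion.
\end{proof}

\subsection{Tropicalization is an Isomorphism}

To deal with singular modifications we use a result of Kimura. An \emph{envelope} is a proper morphism $f\colon V'\to V$ such that every subvariety of $V$ is the birational image of a subvariety of $V'$. For an envelope, $f^*\colon A^*(V)\to A^*(V')$ is injective. Suppose in addition that $f$ is an isomorphism over a dense open set whose complement has components $S_k$. Then a class lies in the image of $f^*$ if and only if, for every $k$, its restriction to $f^{-1}(S_k)$ is pulled back from $S_k$ \cite[Lemma 2.1 and Theorem 3.1]{Kim92}.

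\begin{thm}
\label{thm:iso}
For every subdivision $\Delta$ and every $\gamma\in\Delta$, the map
\[
\Trop\colon A^*(\V(\gamma))\to\Mink^*(\Delta,\gamma)
\]
is an isomorphism. In particular, $A^*(X^\Delta)\cong\Mink^*(\Delta)$.
\end{thm}

\begin{proof}
The statement holds for $\Sigma$ by Example \ref{ex:trivial} and Poincar\'e duality. Suppose that it holds for a smooth subdivision $\Delta$, and let $\Delta'$ be the edge subdivision at $w=a+b$. We first prove it for all $\gamma\in\Delta'$.

We write $\V'$ for closed strata of $X^{\Delta'}$, and denote the cone spanned by a cone and some vectors by juxtaposition. The letter $\lambda$ stands for cones of $\Delta$ that contain neither $a$ nor $b$ and satisfy $\lambda ab\in\Delta$. The cones of $\Delta'$ containing $w$ are those of the form $\lambda w$, $\lambda wa$, and $\lambda wb$, and all three lie over the stratum $D_{\lambda ab}$.

Assume first that $\gamma$ contains $a$. Replacing the generator $w$ by $b$ wherever it occurs is a bijection from the cones of $\Delta'$ containing $a$ to the cones of $\Delta$ containing $a$. It preserves linear spans and normal vectors, and the blowup restricts to isomorphisms between corresponding closed strata. So the statement for $\gamma$ follows from that for $\Delta$. The same applies if $\gamma$ contains $b$.

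Next let $\gamma=\lambda_0w$. Then $p\colon\V'(\gamma)\to Z=\V(\lambda_0ab)$ is a $\Pj^1$-bundle with a section $s$ whose image is $\V'(\lambda_0wa)$. For $c\in\Mink^*(\Delta',\gamma)$ put
\[
e_c(\lambda ab)=c(\lambda w),\qquad e'_c(\lambda ab)=c(\lambda wa).
\]
The weight $e'_c$ is balanced by the previous paragraph. The weight $e_c$ is balanced too, because for functions vanishing on $\lambda ab$ the cones $\lambda wa$ and $\lambda wb$ have coefficient $0$ in the conditions at $\lambda w$.

By smoothness there is an $m\in\Z^{I(\lambda w)}$ that vanishes on $\lambda w$ and has $m(b)=1$, hence $m(a)=-1$. For this $m$, condition (B1) at $\lambda w$ expresses
\begin{equation}
\label{eq:difference}
c(\lambda wb)-c(\lambda wa)
\end{equation}
linearly in terms of $e_c$. So the second map in
\[
A^*(\V'(\gamma))\xrightarrow{\ \Trop\ }\Mink^*(\Delta',\gamma)\xrightarrow{\ c\mapsto(e_c,e_c')\ }\Mink^*(\Delta,\lambda_0ab)^{\oplus2}\cong A^*(Z)^{\oplus2}
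\]
is injective. As $\V'(\lambda w)=p^{-1}\V(\lambda ab)$, the composite equals $(p_*,s^*)$, which is bijective by the projective bundle formula. Hence both maps are bijective.

Now let $\gamma$ contain none of $a$, $b$, and $w$. If $\gamma ab\notin\Delta$, the subdivision changes neither side of the statement. Otherwise $f\colon\V'(\gamma)\to\V(\gamma)$ is the blowup of $Z=\V(\gamma ab)$, with exceptional divisor $j\colon\V'(\gamma w)\to\V'(\gamma)$ and projection $p\colon\V'(\gamma w)\to Z$. By the blowup formula \cite[Proposition 6.7]{Ful98}, the sequence
\[
0\to A^*(\V(\gamma))\xrightarrow{f^*}A^*(\V'(\gamma))\xrightarrow{p_*j^*}A^{*-1}(Z)\to0
\]
is exact. Tropicalization maps it to the sequence
\[
0\to\Mink^*(\Delta,\gamma)\to\Mink^*(\Delta',\gamma)\xrightarrow{c\mapsto e_c}\Mink^{*-1}(\Delta,\gamma ab)\to0
\]
and is bijective on the outer terms. In particular, $c\mapsto e_c$ is surjective. Refinement is injective, so by the five lemma it suffices to prove exactness in the middle.

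Suppose that $e_c=0$. Then the differences \eqref{eq:difference} vanish. Define $c_0(\lambda ab)=c(\lambda wa)=c(\lambda wb)$, and $c_0(\sigma)=c(\sigma)$ for the cones that are not subdivided. At cones containing $a$ or $b$, the weight $c_0$ is balanced by the first case. At any other cone $\tau$, the conditions for $c_0$ and $c$ differ at most by a multiple of $c(\tau w)=0$. Thus $c_0\in\Mink^*(\Delta,\gamma)$, and $c$ is its refinement. This proves the theorem for all iterated edge subdivisions of $\Sigma$.

Finally, let $\Delta$ be arbitrary. By Lemma \ref{lem:cofinal} it has a refinement $\Delta'$ for which the theorem holds. We argue by descending induction on $\dim\gamma$. Choose $\gamma'\in\Delta'$ inside $\gamma$ and of the same dimension. Every $\sigma\supseteq\gamma$ contains a cone $\sigma'\supseteq\gamma'$ of its own dimension. By (T2), the morphism $f\colon\V'(\gamma')\to\V(\gamma)$ is therefore an envelope, and it is an isomorphism over $\Orb(\gamma)$. Since $f^*$ is injective, Proposition \ref{prop:balanced} shows that $\Trop$ is injective.

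Given $c\in\Mink^*(\Delta,\gamma)$, write its refinement as $\Trop(\alpha')$ with $\alpha'\in A^*(\V'(\gamma'))$. The components of $\V(\gamma)\setminus\Orb(\gamma)$ are the $\V(\sigma)$ with $\sigma\succ\gamma$. By induction there are classes $\beta_\sigma\in A^*(\V(\sigma))$ that tropicalize to the restrictions of $c$. The preimage $f^{-1}\V(\sigma)$ is the union of the $\V'(\tau')$ for those $\tau'\supseteq\gamma'$ whose carrier contains $\sigma$. On each of them, $\alpha'$ and the pullback of $\beta_\sigma$ have the same tropicalization, so they agree. The disjoint union of these $\V'(\tau')$ is an envelope of $f^{-1}\V(\sigma)$, so the two classes agree on $f^{-1}\V(\sigma)$. By Kimura's theorem, $\alpha'=f^*\alpha$ for some $\alpha\in A^*(\V(\gamma))$. Now $\Trop(\alpha)$ and $c$ have the same refinement, and hence are equal.
\end{proof}

\subsection{The Logarithmic Diagonal}

The product $X\times X$ has the fan $\Sigma\times\Sigma$. Let $q_0\colon Y_0\to X\times X$ be the modification obtained by cutting this fan with the hyperplanes $x_i=y_i$. It is the smooth variety obtained by blowing up the mutually transversal subvarieties $D_i\times D_i$. The exceptional divisors $E_i$ correspond to the functions $\min(x_i,y_i)$, and they meet transversally.

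For a set $I$ of indices we write $E_I\cdot z$ for the successive intersection of a class $z$ with the $E_i$, $i\in I$. It is supported over $D_I\times D_I$. Let $\delta_I\colon D_I\to D_I\times D_I$ be the diagonal and $\delta_I^!$ its refined Gysin map.

Let $q\colon Y\to X\times X$ be the modification obtained by cutting $\Delta\times\Delta$ with the same hyperplanes. For $\gamma\in\Delta$, the cone $\tilde\gamma=\{(x,x)\mid x\in\gamma\}$ belongs to its fan.

\begin{lem}
\label{lem:diagonal}
Let $\alpha,\beta\in A^*(X^\Delta)$, and let $\xi\in A^*(Y)$ be the pullback of $\alpha\times\beta$. Then
\[
\Trop(\alpha\cup\beta)(\gamma)=\sum_I(-1)^{|I|}\,\delta_I^!\,q_*\big(E_I\cdot(\xi\cap[\V(\tilde\gamma)])\big)\qquad\text{in }A_*(D_\gamma).
\]
\end{lem}

\begin{proof}
Let $D_J^\circ$ be the open stratum of $D_J$, and let $T_J\subseteq Y_0$ be the closure of $q_0^{-1}(\delta_J(D_J^\circ))$. Over $D_J^\circ\times D_J^\circ$ the morphism $q_0$ is a $(\Pj^1)^J$-bundle, so $T_J$ is a variety of dimension $n$. The preimage of $\delta_I(D_I)$ in $\bigcap_{i\in I}E_i$ is the union of the $T_J$ with $J\supseteq I$, and $n$ is its expected dimension.

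Near a general point of $T_J$, let $s_j$ and $s_j'$ be the two pullbacks of an equation of $D_j$ for $j\in J$, and let $z_k$ and $z_k'$ be the two pullbacks of further local coordinates on $X$. Then $s_j$, $u_j=s_j'/s_j$, $z_k$, and $z_k'$ are \'etale coordinates on $Y_0$. The preimage is given by
\[
s_j=0\ \ (j\in I),\qquad s_j(u_j-1)=0\ \ (j\in J\setminus I),\qquad z_k=z_k',
\]
so it is generically reduced. Thus $\delta_I^!(E_I\cdot[Y_0])=\sum_{J\supseteq I}[T_J]$, and inclusion--exclusion gives
\[
\sum_I(-1)^{|I|}\,\delta_I^!(E_I\cdot[Y_0])=[T_\emptyset]
\]
in the Chow group of the preimage of the diagonal of $X$.

Since $Y_0$ is smooth, we can take the refined product $\cdot_g$ of this identity with a class on $\V(\tilde\gamma)$ along the morphism $g\colon Y\to Y_0$ \cite[Section 8.1]{Ful98}. Gysin maps commute with each other, with operational classes, and with proper push-forwards. Hence the right hand side of the assertion equals
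\begin{equation}
\label{eq:logdiag}
q_*\big(\xi\cap([\V(\tilde\gamma)]\cdot_g[T_\emptyset])\big).
\end{equation}

The cones contained in $\{x=y\}$ define an open set $U\subseteq Y_0$, namely the one on which all ratios $s_j'/s_j$ are units. The first projection $U\to X$ is smooth, and $T_\emptyset$ is a section of it. The cones of the fan of $Y$ contained in $\{x=y\}$ are the $\tilde\sigma$ with $\sigma\in\Delta$. So $g^{-1}(U)=U\times_XX^\Delta$, and $\V(\tilde\gamma)$ meets this open set in $U\times_X\V(\gamma)$. It follows that $[\V(\tilde\gamma)]\cdot_g[T_\emptyset]$ is the class of the copy of $\V(\gamma)$ in $g^{-1}(T_\emptyset)\cong X^\Delta$. On $g^{-1}(T_\emptyset)$ the two projections to $X^\Delta$ agree, because they agree over $X_0$. So $\xi$ restricts to $\alpha\cup\beta$, and \eqref{eq:logdiag} equals $\pi_*((\alpha\cup\beta)\cap[\V(\gamma)])$.
\end{proof}

\subsection{The Displacement Rule}

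\begin{thm}
\label{thm:product}
Let $\Delta$ be a subdivision, let $\alpha,\beta\in A^*(X^\Delta)$, and let $v$ be generic. Then
\[
\Trop(\alpha\cup\beta)=\Trop(\alpha)\cdot_v\Trop(\beta).
\]
\end{thm}

\begin{proof}
Write $c=\Trop(\alpha)$ and $d=\Trop(\beta)$, and fix $\gamma\in\Delta$. We degenerate the formula of Lemma \ref{lem:diagonal} in a family over $\Pj^1$.

The toroidal embedding $X\times X\times\Pj^1$ has a fan with support $|\Sigma|\times|\Sigma|\times\R$, whose last coordinate we call $t$. Let $\Theta$ be the subdivision that is obtained by cutting the cones $\sigma\times\tau\times\R_{\leq0}$ with the hyperplanes $y_i=x_i$, and the cones $\sigma\times\tau\times\R_{\geq0}$ with the hyperplanes
\begin{equation}
\label{eq:walls}
y_i=x_i+v_it\qquad\text{and}\qquad y_i=v_it,
\end{equation}
for all $\sigma,\tau\in\Delta$. The two halves agree along $t=0$. Let $\mathcal Y$ be the corresponding modification, and denote its projection to $X\times X$ by $q$ again. With $t_+=\max(t,0)$, define
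\[
\psi_i(x,y,t)=\min(x_i+v_it_+,\,y_i)-\min(v_it_+,\,y_i).
\]
This function is integral linear on the cones of $\Theta$, and it vanishes wherever $x_i=0$ or $y_i=0$. So its divisor is supported on $q^{-1}(D_i\times D_i)$. We denote it by $E_i$ and treat it as a pseudo-divisor with this support.

Let $\xi$ be the pullback of $\alpha\times\beta$ to $\mathcal Y$, and regard $\tilde\gamma$ as a cone of $\Theta$ at $t=0$. We obtain a homomorphism
\[
\Lambda\colon A_*(\V(\tilde\gamma))\to A_*(D_\gamma),\qquad z\mapsto\sum_I(-1)^{|I|}\,\delta_I^!\,q_*\big(E_I\cdot(\xi\cap z)\big).
\]
The only cone $\kappa\succ\tilde\gamma$ on which $t$ takes negative values is $\kappa_-=\tilde\gamma\times\R_{\leq0}$. Near the corresponding fiber, $\mathcal Y$ and the $E_i$ are pulled back from $Y$. So $\Lambda[\V(\kappa_-)]=\Trop(\alpha\cup\beta)(\gamma)$ by Lemma \ref{lem:diagonal}. The divisor of the function $t$ is principal, and hence (T1) yields
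\begin{equation}
\label{eq:degeneration}
\Trop(\alpha\cup\beta)(\gamma)=\sum_\kappa t(u_{\kappa/\tilde\gamma})\,\Lambda[\V(\kappa)],
\end{equation}
where the sum is over the cones $\kappa\succ\tilde\gamma$ on which $t$ takes positive values.

Fix such a cone $\kappa$ and a point $P=(x,y,1)$ in its relative interior. Let $\sigma,\tau\in\Delta$ be the cones with $x\in\relint\sigma$ and $y\in\relint\tau$. They contain $\gamma$. Put
\[
A=\{i\mid x_i>0,\ y_i=x_i+v_i\},\qquad B=\{i\mid y_i=v_i\},\qquad W=A\cup B.
\]
The sets $A$ and $B$ are disjoint. If $x_i=0$, then the two hyperplanes \eqref{eq:walls} coincide on the span of $\sigma\times\tau\times\R$. So $\Span\kappa$ is cut out in that space by the equations $\ell_i=v_it$ for $i\in W$, with $\ell$ as in \eqref{eq:ell}. Since $v$ is generic, $\ell_\R$ is surjective. Its kernel is $\Span\kappa\cap\{t=0\}=\Span\tilde\gamma$. Therefore
\[
|W|=\dim\sigma+\dim\tau-\dim\gamma ,
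\]
and this number is the relative dimension of the projection $h\colon\V(\kappa)\to\V(\sigma)\times\V(\tau)$.

We first consider an index $j\notin W$. The function $\psi_j$ is given by a single linear function on all cones containing $\kappa$, and there are three possibilities.
\begin{enumerate}[label=\roman*)]
\item If $y_j<v_j$ at $P$, this function is $0$. Then $E_j$ is the zero divisor near $\V(\kappa)$, and all terms of $\Lambda[\V(\kappa)]$ with $j\in I$ vanish.
\item If $v_j<y_j<x_j+v_j$ at $P$, it is $y_j-v_jt$. Then $\V(\kappa)$ lies over $D_j\times D_j$, and $E_j$ acts on it as $c_1(\pr_2^*\mathcal O(D_j))$.
\item If $y_j>x_j+v_j$ at $P$, it is $x_j$. Then $\V(\kappa)$ lies over $X\times D_j$, and $E_j$ restricts to the pseudo-divisor $\pr_1^*D_j$ on it.
\end{enumerate}

Suppose that some $j$ falls under ii) or iii). Let $I$ be a set not containing $j$, and put $J=I\cup\{j\}$. The base change of $\delta_I$ to $D_I\times D_J$ is a regular embedding of the same codimension. It factors as $\delta_J$ followed by the inclusion of the divisor $D_J\times D_J$. So for every class $z$ supported over $D_I\times D_J$ we have
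\[
\delta_I^!\,z=\delta_J^!\,(\pr_1^*D_j\cdot z).
\]
In case ii) we also note that $\pr_1^*\mathcal O(D_j)$ and $\pr_2^*\mathcal O(D_j)$ have the same restriction to the diagonal. In both cases, the terms of $\Lambda[\V(\kappa)]$ indexed by $I$ and $J$ cancel. Hence $\Lambda[\V(\kappa)]=0$.

We may therefore assume that $y_j<v_j$ for all $j\notin W$, so that only sets $I\subseteq W$ contribute. By the projection formula, the term of $I$ is determined by the class $h_*(E_I\cdot[\V(\kappa)])$, taken on the part of $\V(\sigma)\times\V(\tau)$ that lies over $D_I\times D_I$. This class has dimension $\dim(\V(\sigma)\times\V(\tau))+|W|-|I|$. So it vanishes unless $I=W$ and $W\subseteq I(\sigma)\cap I(\tau)$. In that case it is $e\,[\V(\sigma)\times\V(\tau)]$, where $e$ is the intersection number of the $E_i$, $i\in W$, on the generic fiber $F$ of $h$.

By (T2), $F$ is a toric variety with lattice $(N^\sigma\oplus N^\tau\oplus\Z)/N^\kappa$. Its maximal cones are the orthants of the independent linear functions $\ell_i'=\ell_i-v_it$, $i\in W$. These functions define a finite toric morphism $F\to(\Pj^1)^W$ of degree
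\[
\mu'=\big[\Z^W:\operatorname{im}\ell+\Z\,(v_i)_{i\in W}\big].
\]
Near $P$, and up to a linear function, $\psi_i$ equals $-\max(\ell_i',0)$ for $i\in A$ and $\max(\ell_i',0)$ for $i\in B$. The function $\max(\ell_i',0)$ defines the pullback of a point on the $i$-th factor. Thus $e=(-1)^{|A|}\mu'$.

The number $t(u_{\kappa/\tilde\gamma})$ is the order of $(v_i)_{i\in W}$ in $\Z^W/\operatorname{im}\ell$. So $t(u_{\kappa/\tilde\gamma})\,\mu'=[\Z^W:\operatorname{im}\ell]$. Including the sign $(-1)^{|W|}$ from the definition of $\Lambda$, we arrive at
\begin{equation}
\label{eq:term}
t(u_{\kappa/\tilde\gamma})\,\Lambda[\V(\kappa)]=(-1)^{|B|}\,[\Z^W:\operatorname{im}\ell]\;c(\sigma)\cdot_{D_W}d(\tau).
\end{equation}

It remains to match the cones that have survived with the crossings at $\gamma$. The set $P+\tilde\gamma$ lies in $\relint\kappa$, and $y_i$ is unbounded on it for $i\in I(\gamma)$. So $y_i>v_i$ at $P$ for these $i$, and for a surviving cone this forces $i\in A$. Hence $(\sigma,\tau,A,B)$ is a crossing. It determines the position of $\relint\kappa$ relative to all hyperplanes \eqref{eq:walls}, and thereby $\kappa$.

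Conversely, take a crossing with points $x$ and $y$ as in Construction \ref{constr:product}, and let $\kappa\in\Theta$ contain $(x,y,1)$ in its relative interior. By genericity and condition a), its dimension is $\dim\gamma+1$. Since $I(\gamma)\subseteq A$, adding an element of $\tilde\gamma$ to $(x,y,1)$ does not change its position relative to the hyperplanes \eqref{eq:walls}. So $\kappa\succ\tilde\gamma$, and $\kappa$ is a surviving cone that gives back the crossing. Substituting \eqref{eq:term} into \eqref{eq:degeneration} now yields \eqref{eq:rule}.
\end{proof}

\begin{cor}
\label{cor:ring}
The stable intersection of two Minkowski weights is a Minkowski weight. It does not depend on $v$, commutes with refinement, and makes $Z^*(\Sigma)$ a commutative graded ring. Tropicalization is an isomorphism of rings
\[
\logCH^*(X)\xrightarrow{\ \cong\ }Z^*(\Sigma).
\]
\end{cor}

\begin{proof}
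This follows from Proposition \ref{prop:balanced} and Theorems \ref{thm:iso} and \ref{thm:product}.
\end{proof}

From now on we write $c\cdot d$ for the stable intersection.

\subsection{Comparison with Numerical Tropicalization}

Let $X$ be complete. For a subvariety $Z\subseteq X_0$ there is a smooth subdivision $\Delta$ such that the closure of $Z$ in $X^\Delta$ meets all strata properly \cite{Uli15}. On every finer smooth subdivision, the class of this closure pulls back to the class of the closure \cite[Section 4.2]{Gro18}. So $Z$ defines an element of $\logCH^*(X)$, and we denote its tropicalization by $\Trop(Z)\in Z^*(\Sigma)$.

The value of $\Trop(Z)$ at the origin is the class of the closure of $Z$ in $X$. Its values on the cones of dimension $\dim Z$ are $0$-cycles, and their degrees are by definition the multiplicities of \cite{Gro18}. The balancing condition of loc.\ cit.\ results from adding (B1) and (B2) for the divisor of a unit on $X_0$ and taking degrees.

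\begin{cor}
If $X$ is projective, then every element of $Z^*(\Sigma)$ is the tropicalization of an algebraic cycle on $X_0$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:iso} and Lemma \ref{lem:cofinal}, the element comes from a class on a smooth projective modification $X^\Delta$. By the moving lemma \cite[Section 11.4]{Ful98}, this class is represented by a cycle whose components meet all strata properly.
\end{proof}

\section{Applications}
\label{sec:applications}

Let $G$ be a connected reductive group and $X_0=G/H$ a spherical homogeneous space. Two cycles on $X_0$ impose the same \emph{condition} if they have equal intersection numbers with a general translate of every subvariety of complementary dimension. Intersecting with general translates makes the conditions into a ring $C^*(X_0)$, the ring of conditions of De Concini and Procesi. It is the direct limit of the Chow rings of the smooth complete equivariant embeddings of $X_0$; see \cite{DP85} and \cite[\S18]{Tim11}.

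Choose one smooth complete embedding $X$ that is toroidal in the sense of spherical varieties, for instance the wonderful compactification if it exists. It satisfies the assumptions of Section \ref{sec:complexes}. Its strata are the $G$-orbits, the support of its fan is identified with the valuation cone, and its smooth toroidal modifications are cofinal among the complete equivariant embeddings \cite[\S29]{Tim11}.

\begin{cor}
\label{cor:conditions}
Tropicalization is an isomorphism of rings $C^*(X_0)\cong Z^*(\Sigma)$. If $Y,Z\subseteq X_0$ are subvarieties of complementary dimensions with tropicalizations $c$ and $d$, then for general $g\in G$ we have
\[
\#(gY\cap Z)=\sum_{\chi=(\sigma,\tau,A,B)}(-1)^{|B|}\,\mu(\chi)\,\deg\big(c(\sigma)\cdot_{D_{A\cup B}}d(\tau)\big),
\]
where the sum runs over the crossings at the origin.
\end{cor}

\begin{proof}
The first statement is Corollary \ref{cor:ring}. For the second, choose a smooth modification $X^\Delta$ in which the closures of $Y$ and $Z$ meet all orbits properly. We apply Kleiman's transversality theorem \cite[B.9.2]{Ful98} on each orbit. It shows that the closures of $gY$ and $Z$ meet only in $X_0$, and transversally. So the number of points is the degree of the product of their classes, which is $\deg\,(c\cdot d)(0)$ by Theorem \ref{thm:product}.
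\end{proof}

\begin{rem}
The trivial crossing contributes the intersection number of the closures of $Y$ and $Z$ in $X$. For the space of smooth conics and the variety $X$ of complete conics, this is the number predicted by Chasles' theory of characteristics. Halphen discovered that it has to be corrected for conditions that are degenerate along the closed orbit; see \cite{CX86}. The remaining crossings provide this correction for every spherical homogeneous space and for conditions of every codimension. In rank two, which includes the conics, it is the sum of minima in Example \ref{ex:rank two}.
\end{rem}

Our second application concerns curves of arbitrary genus. The results of Section \ref{sec:trop} up to Corollary \ref{cor:ring} extend to quotient stacks $[U/G]$, where $U$ is a smooth quasi-projective variety with a linearized action of a connected linear group $G$ and an invariant boundary as in Section \ref{sec:complexes}. Indeed, in any bounded range of codimensions the Chow groups of such a stack, of its strata, and of its modifications are by definition computed on one approximating variety \cite{EG98}, and this variety has the same fan.

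After two barycentric subdivisions, the cone complex of $\overline{\mathcal M}_{g,k}$ becomes a smooth fan $\Sigma_{g,k}$ \cite[Section 3.4]{AT19}, and the corresponding modification is a stack of this kind. Hence
\[
\logCH^*(\overline{\mathcal M}_{g,k})_\Q\cong Z^*(\Sigma_{g,k})_\Q
\]
as rings. A vector $a\in\Z^k$ with sum zero defines a logarithmic double ramification cycle in $\logCH^g(\overline{\mathcal M}_{g,k})_\Q$, whose tropicalization we call $c_a$. For $s$ such vectors, the toric contact cycle $\operatorname{TC}_g(a^1,\dots,a^s)$ is the class defined by the virtual cycle of logarithmic maps to an $s$-dimensional toric variety with these contact orders, up to translation. It is the product of the $s$ logarithmic double ramification cycles \cite{HS22,MR24}, and its intersection numbers with tautological classes give the logarithmic Gromov--Witten invariants of toric varieties \cite{RUK24}. Theorem \ref{thm:product} therefore has the following consequence.

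\begin{cor}
We have $\Trop(\operatorname{TC}_g(a^1,\dots,a^s))=c_{a^1}\cdots c_{a^s}$. For every class $\eta\in\logCH^*(\overline{\mathcal M}_{g,k})_\Q$ of complementary codimension, for example a product of $\psi$-classes and piecewise polynomials,
\[
\int\eta\cdot\operatorname{TC}_g(a^1,\dots,a^s)=\deg\big(\Trop(\eta)\cdot c_{a^1}\cdots c_{a^s}\big)(0).
\]
\end{cor}

\begin{rem}
The product formula for double ramification cycles is known to fail in the ordinary Chow ring \cite{HPS19}. On the fixed model with fan $\Sigma_{g,k}$, the rule \eqref{eq:rule} at $\gamma=0$ determines the defect for $s=2$. The trivial crossing gives the product of the two push-forwards, and the other crossings give all correction terms, as ordinary intersection products on boundary strata with lattice indices as coefficients.
\end{rem}

\end{document}
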